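\documentclass[11pt]{article}

\usepackage{times,latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\dn}[1]{\|#1\|_\ast}
\newcommand{\qed}{\nolinebreak\hspace{\stretch{1}}$\Box$\par\vspace{7pt}}
\newcommand{\pf}[1][]{\noindent\textbf{Proof#1}\quad}
\newenvironment{mainthm}[1]{\par\vspace{7pt}\noindent\textbf{Theorem #1}\quad\itshape}{\par\vspace{7pt}}

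\begin{document}

\title{On the range of agreement between the cohomology theories of Segal and Moore}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Segal's and Moore's cohomology theories are both defined for a locally compact second countable group $G$ and a locally contractible Polish module. We show that they agree for all such modules if and only if $G$ is finite-dimensional. Sufficiency goes back to Wigner. For every infinite-dimensional $G$ we construct a quasi-Banach module for which the comparison map is non-surjective in all degrees $p\geq 2$ and non-injective in all degrees $p\geq 3$; these ranges are optimal. We also prove agreement, for arbitrary $G$, on a class of modules that contains the discrete, Lie and Fr\'echet modules and many others.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a locally compact second countable (l.c.s.c.) group, and let $A$ be a Polish $G$-module. Moore~\cite{Moo} defined cohomology groups $\rmH^\ast_\m(G,A)$ using measurable cochains. When $A$ is locally contractible one also has the groups $\rmH^\ast_\Seg(G,A)$ of Segal and Mitchison~\cite{Seg}, defined using soft resolutions. Moore's theory has a long exact sequence for every short exact sequence of Polish modules, whereas Segal's requires a local cross-section. There are canonical comparison maps
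\[\kappa^p:\rmH^p_\Seg(G,A)\to \rmH^p_\m(G,A),\]
and the problem is to decide when they are isomorphisms.

The known results restrict either the group or the module. Wigner's work~\cite{Wig} gives agreement whenever $G$ has finite covering dimension; see also Wagemann and Wockel~\cite[Remark IV.13]{WW}. For general $G$, Austin and Moore~\cite[Theorems A and E]{AM} proved agreement for Fr\'echet modules, and for modules that are locally compact and locally contractible. Austin~\cite[Theorem A]{Aus} gave a direct proof for discrete modules. He also constructed a comparison map for all locally contractible Polish modules, and expressed doubt that it is always an isomorphism. An example in~\cite{AM} separates $\rmH^\ast_\m$ from Wigner's sheaf-theoretic groups, but its module is compact and lies outside Segal's category.

Our first theorem determines the groups for which the two theories coincide.

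\begin{mainthm}{A}
For an l.c.s.c.\ group $G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ has finite covering dimension;
\item[(ii)] $\kappa^p$ is an isomorphism for all $p$ and all locally contractible Polish $G$-modules;
\item[(iii)] $\rmH^2_\Seg(G,A)$ and $\rmH^2_\m(G,A)$ are isomorphic as abstract groups for all such modules $A$.
\end{enumerate}
\end{mainthm}

The new implication is (iii)$\Rightarrow$(i). It shows that a comparison theorem for all groups must restrict the module. The known restrictions can nevertheless be weakened a good deal. In Section~\ref{sec:patch} we define \emph{patchable} Polish Abelian groups, by asking that small Alexander--Spanier cocycles have small primitives. The condition makes no reference to $G$.

\begin{mainthm}{B}
If $G$ is any l.c.s.c.\ group and $A$ is a patchable Polish $G$-module, then $A$ is locally contractible and $\kappa^p$ is an isomorphism for every $p$. The following groups are patchable, where $0<r<1$:
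\begin{itemize}
\item countable discrete groups and separable Fr\'echet spaces;
\item $L^0([0,1],B)$, for any Polish Abelian group $B$;
\item $L^r([0,1],Y)$, for any separable $r$-Banach space $Y$;
\item $\ell^r(V)$, for any separable Banach space $V$.
\end{itemize}
So is any extension or quotient of one patchable group by another.
\end{mainthm}

This contains the comparisons with Segal's theory in~\cite{Aus} and~\cite{AM}. It also covers, for instance, $L^0(X,\bbT)$ for a non-atomic standard measure space $X$, with any continuous action.

For infinite-dimensional groups the disagreement is much more extensive than Theorem A indicates. The maps $\kappa^0$ and $\kappa^1$ are always bijective, and $\kappa^2$ is always injective (Lemma~\ref{lem:low}). Nothing else survives.

\begin{mainthm}{C}
Let $G$ be an infinite-dimensional l.c.s.c.\ group, acting on $L^1(G)$ by left translation, and let $0<r<1$. There is a closed invariant linear subspace $A$ of $L^r([0,1],L^1(G))$ for which $\kappa^p$ is not surjective for any $p\geq 2$ and is not injective for any $p\geq 3$. Moreover, the Polish module $\C_\cts(G,A)$ of continuous functions satisfies
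\[\rmH^2_\Seg(G,\C_\cts(G,A))=0\quad\hbox{and}\quad \rmH^2_\m(G,\C_\cts(G,A))\neq 0.\]
\end{mainthm}

For these modules Segal's theory is the cohomology of continuous cochains. So in the theorem of Austin and Moore that continuous and measurable cohomology agree for Fr\'echet modules, local convexity cannot be relaxed to $r$-convexity for any $r<1$. Failure can also occur with no action at all.

\begin{mainthm}{D}
For $G=\bbT^{\bbN}$ there is a separable, completely metrizable topological vector space, with trivial $G$-action, for which $\kappa^2$ is not surjective.
\end{mainthm}

Theorems C and D share one mechanism. We arrange that a bounded element of the module has only boundedly many significant coordinates. A continuous representative of a certain cocycle would then label each point of a compact set by a short list of coordinates, and this list would locate the point up to boundedly many small alternatives. The result is a fine open cover of bounded multiplicity, which cannot exist in high dimensions. This is simplest for Theorem D, which we prove first, in Section~\ref{sec:warm}. Section~\ref{sec:patch} treats patchable groups and Section~\ref{sec:lift} gives the degree-two construction for a general group. Section~\ref{sec:comp} proves Theorems B, C and A, in that order; Theorem B is needed to carry the counterexample to higher degrees.

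Several ideas in the proof of Theorem B are borrowed. Working in a subcategory that is stable under dimension-shifting is Wigner's strategy. Turning a partition of unity into a moving partition of an interval is the device behind Austin's continuous dissections, and is related to the treatment of loop contractible modules in~\cite{FW}. Proving exactness with norm control by successive approximation has precedents in~\cite{AM} and in the Clausen--Scholze computation of real condensed cohomology~\cite[Lecture III]{Sch}.

\section{Preliminaries}

\subsection*{Basic conventions}

Throughout, $G$ is l.c.s.c.\ with a left Haar measure, and $I:=(0,1]$ carries Lebesgue measure. A \textbf{gauge} on a Polish Abelian group is the distance $|a|$ from $0$ in a compatible invariant metric. Any two such metrics are uniformly equivalent, and all are complete. Closed subgroups and quotients carry the restricted and quotient gauges.

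Vector spaces are real and separable. An \textbf{F-module} is a completely metrizable topological vector space with a continuous linear $G$-action. An \textbf{$r$-Banach space} is a complete quasi-normed space in which $|a|:=\|a\|^r$ is subadditive, and we always use this gauge on it. Banach spaces are $r$-Banach for all $r\in(0,1)$.

Given a gauge on $A$, let $L_1A$ be the Polish group of classes of measurable maps $f:I\to A$ with
\[|f|:=\int_I|f(t)|\,dt<\infty.\]
For a bounded gauge this is $LA:=L^0(I,A)$, with the topology of convergence in measure. For an $r$-Banach space it is $L^r(I,A)$. The maps $f\mapsto 1_{(0,s]}f$ contract $L_1A$ and each of its balls about $0$. We write $\iota$ for the inclusion of $A$ as the constants.

We need two facts of dimension theory~\cite{Eng}. First:
\begin{quote}
$(\dagger)$\quad If a compact metric space has dimension at least $n$, then there is an $\eps>0$ such that, in every finite open cover by sets of diameter at most $\eps$, some point lies in more than $n$ of the sets.
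\end{quote}
Secondly, if $G$ is infinite-dimensional then so is every compact identity neighbourhood, by the countable sum theorem.

\subsection*{Segal cohomology}

\textbf{Segal's category} consists of the locally contractible Hausdorff $G$-modules in the category of k-spaces. A short exact sequence in it is \textbf{distinguished} if it has a continuous local cross-section. A module is \textbf{soft} if it has the form $\C_\cts(G,B)$ with $B$ contractible; function spaces on $G$ carry the diagonal action.

We use the following from~\cite{Seg} (see also~\cite[Section 2]{Aus}). The functors $\rmH^p_\Seg(G,\cdot)$ assign natural long exact sequences to distinguished sequences, satisfy $\rmH^0_\Seg(G,A)=A^G$, and vanish on soft modules for $p\geq 1$. Every $A$ lies in a functorial distinguished sequence
\[A\into E_GA\onto B_GA,\]
where $E_GA=\C_\cts(G,EA)$ for a contractible module $EA\supseteq A$. By Buchsbaum's criterion~\cite{Buc}, the theory is universal: it has a unique morphism, equal to the identity in degree zero, to any other theory with such long exact sequences and with $\rmH^0=A^G$. We denote all switchback maps by $\Delta$.

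\subsection*{Measurable cohomology}

We use inhomogeneous cochains, so that $d\tau(g,h)=g\tau(h)-\tau(gh)+\tau(g)$ in degree one. The following facts are from~\cite{Moo}. The groups $\rmH^p_\m(G,A)$ can be computed either from measurable cochains modulo null sets or from everywhere-defined Borel cochains. Every exact sequence of Polish modules gives a long exact sequence. The inclusion of $A$ into the Polish module $\C(G,A)$ of measurable functions induces zero in positive degrees. Finally, a measurable map into a space of measurable functions is the same as a jointly measurable function, modulo null sets.

\begin{lem}\label{lem:fubini}
For a Polish module $A$, the map $\iota_\ast:\rmH^p_\m(G,A)\to\rmH^p_\m(G,LA)$ is injective. If $A$ is an $r$-Banach space with an isometric linear action, the same holds with $L^r(I,A)$ in place of $LA$.
\end{lem}

\pf We may assume $p\geq1$. If $\iota c=d\alpha$, regard $\alpha$ as a function on $G^{p-1}\times I$. By Fubini's Theorem, $c=d(\alpha(\cdot,t))$ for almost every $t$. The second assertion follows because $\iota$ factors through $L^r(I,A)$. \qed

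\subsection*{The comparison map}

To define $\kappa$, we extend Moore's theory to Segal's category. Call $f:G^p\to A$ \textbf{measurable} if it is continuous on each of countably many compact sets whose union is conull. For Polish $A$ this is the usual notion, by Lusin's Theorem.

These maps form a complex, since the face maps $G^{p+1}\to G^p$ pull back null sets to null sets and compact sets to $\sigma$-compact sets. They also lift through distinguished quotients. Indeed, each of the compact sets is a finite union of compact sets on which $f$ lifts continuously; make these sets disjoint and apply inner regularity. Passing to classes modulo null sets, we obtain groups $\rmH^p_\m(G,A)$ on Segal's category, with long exact sequences and with $\rmH^0_\m=A^G$. Let $\kappa$ be the morphism provided by universality. Corollary~\ref{cor:unique} will show that there is no other possible comparison map on Polish modules.

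\begin{lem}\label{lem:auto}
Let $A$ lie in Segal's category. If $\tau:G\to A$ is measurable and everywhere defined, and $d\tau$ is continuous, then $\tau$ is continuous.
\end{lem}

\pf Choose a compact set $K$ of positive measure on which $\tau$ is continuous. Then
\[\tau(gh^{-1})=\tau(g)-gh^{-1}\tau(h)+d\tau(gh^{-1},h)\]
is continuous in $(g,h)\in K^2$. Since $K^2\to KK^{-1}$ is a quotient map, $\tau$ is continuous on $KK^{-1}$, which is an identity neighbourhood. The formula $\tau(gh)=\tau(g)+g\tau(h)-d\tau(g,h)$ now gives continuity at every $g$. \qed

\begin{lem}\label{lem:low}
On Segal's category, $\kappa^0$ and $\kappa^1$ are bijective and $\kappa^2$ is injective.
\end{lem}

\pf Let $f$ be a measurable $1$-cocycle. Consider those $g$ for which $h\mapsto f(gh)-gf(h)$ is almost everywhere equal to a constant $F(g)$. They form a conull subgroup, hence all of $G$. The map $F$ is a crossed homomorphism that equals $f$ almost everywhere, and it is continuous by Lemma~\ref{lem:auto}. In $E_GA$ it is the coboundary of the element $-F$. So in both theories $\rmH^1(G,A)$ is the cokernel of $(E_GA)^G\to(B_GA)^G$, and $\kappa^1$ is bijective.

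If $\kappa^2x=0$, write $x=\Delta y$ with $y\in\rmH^1_\Seg(G,B_GA)$. Then $\kappa^1y$ comes from $\rmH^1_\m(G,E_GA)\cong\rmH^1_\Seg(G,E_GA)=0$. Hence $y=0$. \qed

\begin{lem}\label{lem:cts}
On F-modules, $\rmH^\ast_\Seg$ is naturally isomorphic to the cohomology $\rmH^\ast_\cts$ of continuous cochains, and $\kappa$ is induced by the inclusion of cochains.
\end{lem}

\pf Consider F-modules together with the exact sequences that have continuous global cross-sections. All three theories have long exact sequences for these. The inclusion $A\into\C_\cts(G,A)$ gives such a sequence, and both $\rmH^p_\cts$ and $\rmH^p_\Seg$ vanish on $\C_\cts(G,A)$ for $p\geq1$. Buchsbaum's criterion gives the isomorphism, and also the uniqueness of a morphism $\rmH^\ast_\cts\to\rmH^\ast_\m$. \qed

Lastly we record the known result for finite-dimensional groups. It is used only for (i)$\Rightarrow$(ii) in Theorem A.

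\begin{thm}[Wigner]\label{thm:wigner}
If $G$ is finite-dimensional, then on locally contractible Polish modules there are natural isomorphisms $\rmH^p_\Seg\to\rmH^p_\m$ that equal the identity in degree zero and commute with the switchbacks of distinguished sequences.
\end{thm}

Wigner~\cite[Theorem 2]{Wig} proves this for his sheaf-theoretic groups and for modules with his `Property F'. Locally contractible Polish groups have that property by Michael's finite-dimensional selection theorems~\cite{Mic}, and the sheaf-theoretic groups agree with Segal's by~\cite[Section 3]{Seg}. See also~\cite[Corollary IV.7 and Remark IV.13]{WW}.

\section{Warmup: a trivial module for the infinite torus}\label{sec:warm}

\begin{lem}\label{lem:torus}
For every integer $M\geq1$ there are a torus $\bbT^n$, a finite-dimensional vector space $Y$ with a gauge, and a Borel map $f:\bbT^n\to Y$ such that
\begin{itemize}
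\item $|ty|\leq|y|$ for all $t\in[-1,1]$ and $y\in Y$;
\item $|df|\leq1$ everywhere, the action being trivial;
\item no continuous $F:\bbT^n\to Y$ satisfies $|F-f|<M$ everywhere.
\end{itemize}
\end{lem}

\pf Let $m:=3M+1$, and let $\Lambda$ be the finite set of $v\in\bbZ^m$ with $\|v\|_1\leq3$. An integer vector in the real span of some integer vectors is also in their rational span. So there are $\eta>0$ and integers $Q,Q'\geq1$ with the following property. If $v\in\Lambda$ lies within $\ell^1$-distance $(m+1)\eta$ of the span of $\Lambda'\subseteq\Lambda$, then
\begin{equation}\label{eq:rational}
Qv=\sum_{u\in\Lambda'}k_uu\quad\hbox{for some integers $k_u$ with }\sum|k_u|\leq Q'.
\end{equation}

Let $n:=(2Q'+1)^m$ and fix a gauge on $\bbT^n$. On the cube $D:=[0,1/(2Q)]^n\subseteq\bbT^n$ the formula $|Qx-Qx'|$ defines a compatible metric. Take $\eps$ from $(\dagger)$ for this metric, and choose $\delta>0$ with $(Q+3Q')\delta<\eps/2$. Choose a finite set $S\subseteq\bbT^n$ and a Borel map $s:\bbT^n\to S$ with $|s(x)-x|<\delta$.

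Let $Y:=\bbR^S$, with standard basis $(e_a)_{a\in S}$. Call $e_a+e_b-e_c$ a \emph{triangle} if $|a+b-c|<3\delta$, and set
\[|y|:=\inf\big\{j+(M/\eta)\|y-y'\|_1:\ j\geq0,\ y'\hbox{ lies in the span of $j$ triangles}\big\}.\]
This is subadditive and equals $(M/\eta)\|y\|_1$ near $0$. So it is a gauge, and it clearly has the first property. Let $f(x):=e_{s(x)}$. Every value of $df$ is a triangle, which gives the second property.

Suppose that $F$ is continuous and $|F-f|<M$. Let $T(x)$ be the set of coordinates at which $F(x)$ has absolute value greater than $\eta$. For each $x$, the vector $F(x)$ is within $\ell^1$-distance $\eta$ of $e_{s(x)}+y'$, where $y'$ is spanned by at most $M$ triangles. These triangles and $e_{s(x)}$ involve at most $m$ coordinates, and $T(x)$ is among them. Hence $\#T(x)\leq m$, and $e_{s(x)}$ lies within $(m+1)\eta$ of the span of those triangles and the vectors $e_a$, $a\in T(x)$.

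Apply~(\ref{eq:rational}), and then the homomorphism $\bbZ^S\to\bbT^n$ that sends $e_a$ to $a$. This shows that the sets
\[O_k:=\Big\{x\in D:\ \mathrm{supp}\,k\subseteq T(x),\ \Big|Qx-\sum_ak_aa\Big|<\eps/2\Big\},\]
for $k\in\bbZ^S$ with $\|k\|_1\leq Q'$, cover $D$. They are open in $D$ because $F$ is continuous. They have diameter at most $\eps$, and each point lies in at most $(2Q'+1)^m=n$ of them. This contradicts $(\dagger)$. \qed

\pf[ of Theorem D] For $k\geq1$ take $f_k:\bbT^{n_k}\to Y_k$ from the lemma with $M=4^k$. Write $G=\prod_k\bbT^{n_k}$, and let $A$ be the space of $y\in\prod_kY_k$ with $|y|:=\sum_k2^{-k}|y_k|<\infty$. It is complete and separable. Scalar multiplication is continuous, by the first property in the lemma and dominated convergence. The formula
\[c(x,x'):=(df_k(x_k,x'_k))_k\]
defines a Borel cocycle $G^2\to A$ with $|c|\leq1$.

If its class lies in the image of $\kappa^2$, then $c=z+d\alpha$ with $z$ continuous and $\alpha$ Borel. Choose $R$ so that $|d\alpha|\leq R$ everywhere and $|\alpha|\leq R$ on a set $E$ of Haar probability greater than $1/2$. Since $E+E=G$, we have $|\alpha|\leq3R$ everywhere. Let $\alpha_k$ be the $k^{\rm th}$ coordinate of $\alpha$, restricted to the subgroup $\bbT^{n_k}$. Then $F:=f_k-\alpha_k$ has a continuous coboundary, so it is continuous by Lemma~\ref{lem:auto}. But $|F-f_k|\leq3R\cdot2^k<4^k$ for large $k$, a contradiction. \qed

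\section{Patchable groups}\label{sec:patch}

\subsection*{Cochains near the diagonal}

Let $X$ be a separable metrizable space and $A$ a Polish Abelian group. For an arbitrary function $c:X^{q+1}\to A$ define
\[\partial c(x_0,\ldots,x_{q+1}):=\sum_{j=0}^{q+1}(-1)^jc(x_0,\ldots,\widehat{x_j},\ldots,x_{q+1})\]
and
\[\dn{c}:=\sup_{x\in X}\ \inf_{U\ni x\ \mathrm{open}}\ \sup_{U^{q+1}}|c|\ \in[0,\infty].\]
Then $\partial\partial=0$ and $\dn{\partial c}\leq(q+2)\dn{c}$. We write $c\equiv c'$ if $\dn{c-c'}=0$. When $q=0$ we have $\dn{c}=\sup|c|$, and $\partial c\equiv0$ if and only if $c$ is continuous.

\begin{dfn}[Patchability]
For $q\geq1$, the group $A$ has \textbf{property $(\rmP_q)$} if for every $\eps>0$ there is a $\delta>0$ such that the following holds for every separable metrizable $X$. Whenever $c:X^{q+1}\to A$ satisfies $\partial c\equiv0$ and $\dn{c}<\delta$, there is a $b:X^q\to A$ with $\partial b\equiv c$ and $\dn{b}<\eps$.

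The group is \textbf{patchable} if it has $(\rmP_q)$ for all $q\geq1$.
\end{dfn}

These properties do not depend on the gauge. Discrete groups have them, because a small cochain vanishes near the diagonal.

\begin{prop}[Exact sequences]\label{prop:three}
Let $A\into B\stackrel{\pi}{\onto}C$ be an exact sequence of Polish Abelian groups.
\begin{enumerate}
\item[(a)] If $A$ has $(\rmP_1)$, then $\pi$ has a continuous local cross-section.
\item[(b)] If $B$ has $(\rmP_q)$ and $A$ has $(\rmP_{q+1})$, then $C$ has $(\rmP_q)$.
\item[(c)] If $A$ and $C$ have $(\rmP_q)$, then so does $B$.
\item[(d)] Suppose that $B$ has $(\rmP_q)$. If $q=1$ and $\pi$ has a continuous local cross-section, or if $q\geq2$ and $C$ has $(\rmP_{q-1})$, then $A$ has $(\rmP_q)$.
\end{enumerate}
\end{prop}

\pf Every $C$-valued function $u$ has a lift $\tilde u$ with $|\tilde u|\leq2|u|$ pointwise. Consequently, if $w$ is $B$-valued and $\pi w\equiv0$, then $w$ is equivalent to the $A$-valued function $w-\widetilde{\pi w}$. Below, `small' means that $\dn{\cdot}$ can be made as small as we wish, independently of $X$, by making the initial cochain small enough.

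(a) Let $u:X\to C$ be the inclusion of a small open ball about $0$. Since $\partial u\equiv0$, the cocycle $\partial\tilde u$ is equivalent to a small $A$-valued cochain. So $\partial\tilde u\equiv\partial v$ for some $v:X\to A$, and $\tilde u-v$ is a continuous cross-section.

(b) Let $c$ be small and $C$-valued, with $\partial c\equiv0$. As in (a), $\partial\tilde c\equiv\partial v$ for a small $A$-valued $v$. Then $\tilde c-v\equiv\partial w$ for a small $B$-valued $w$, and $c\equiv\partial(\pi w)$.

(c) Let $c$ be small and $B$-valued, with $\partial c\equiv0$. Then $\pi c\equiv\partial u$ for a small $u$. So $c-\partial\tilde u$ is equivalent to a small $A$-valued cochain, and hence to $\partial v$ for a small $v$. Thus $c\equiv\partial(\tilde u+v)$.

(d) Let $c$ be small and $A$-valued, with $\partial c\equiv0$. Write $c\equiv\partial u$ with $u$ small and $B$-valued, so that $\partial(\pi u)\equiv0$. There is a small $B$-valued $w$ with $\partial w\equiv0$ and $\pi w\equiv\pi u$. Indeed, if $q=1$, compose the continuous map $\pi u$ with a local cross-section that sends $0$ to $0$. If $q\geq2$, write $\pi u\equiv\partial v$ with $v$ small and take $w:=\partial\tilde v$. Now $u-w$ is equivalent to a small $A$-valued $b$, and $\partial b\equiv c$. \qed

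\begin{cor}\label{cor:lc}
A patchable group $A$ is locally contractible.
\end{cor}

\pf By (a), $\pi:LA\to LA/A$ has a local cross-section $s$ with $s(0)=0$. The map $f\mapsto f-s(\pi f)$ retracts an open subset of the locally contractible space $LA$ onto $A$. \qed

\subsection*{Examples}

\begin{prop}\label{prop:examples}
Fr\'echet spaces are patchable. So is $L_1B$, for any Polish Abelian group $B$ with any gauge.
\end{prop}

\pf Let $A$ be one of these groups. In the Fr\'echet case choose a gauge with convex balls. Suppose that $c:X^{q+1}\to A$ satisfies $\partial c\equiv0$ and $\dn{c}<\delta$, and let $0<\eta<\delta$. We first find $b$ such that
\begin{equation}\label{eq:approx}
\dn{b}\leq(q+2)\delta\quad\hbox{and}\quad\dn{c-\partial b}\leq(q+3)\eta.
\end{equation}

\emph{Step 1: discretization.}\quad The open sets $W$ such that $|c|<\delta$ on $W^{q+1}$ and $|\partial c|<\eta$ on $W^{q+2}$ cover $X$. Using a star-refinement, choose a countable, locally finite partition of unity $(\rho_i)_{i\geq1}$ such that, for each $x$, the closed supports that contain $x$ all lie in one such $W$. We omit any zero functions. Pick $y_i\in\mathrm{supp}\,\rho_i$, and let
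\[Y(x):=\{y_i:\ x\in\mathrm{supp}\,\rho_i\}.\]
This set is finite and nonempty, and $Y(x')\subseteq Y(x)$ for all $x'$ near $x$. Choose $\bar x\in Y(x)$ for every $x$, and put $\bar c(x_0,\ldots,x_q):=c(\bar x_0,\ldots,\bar x_q)$. The usual prism operator
\[hc(x_1,\ldots,x_q):=\sum_{j=1}^q(-1)^{j-1}c(x_1,\ldots,x_j,\bar x_j,\ldots,\bar x_q)\]
satisfies
\begin{equation}\label{eq:prism}
\bar c-c=\partial hc+h\partial c,\qquad\dn{hc}\leq q\delta,\qquad\dn{h\partial c}\leq(q+1)\eta.
\end{equation}

\emph{Step 2: means.}\quad For all functions $\varphi:X\to A$ we define elements $M_x\varphi\in A$. They will be additive in $\varphi$, continuous in $x$, and equal to the value of $\varphi$ when $\varphi$ is constant. They will also satisfy
\begin{equation}\label{eq:mean}
|M_x\varphi|\leq\max_{Y(x)}|\varphi|+\eta
\end{equation}
whenever $\varphi$ is $c(\cdot,z_1,\ldots,z_q)$ or $\partial c(\cdot,z_0,\ldots,z_q)$ with all $z_j\in Y(x)$.

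In the Fr\'echet case take $M_x\varphi:=\sum_i\rho_i(x)\varphi(y_i)$.

For $A=L_1B$, let $N:X\to[1,\infty)$ be a continuous function, to be chosen below. Let $E_i(x)$ be the set of $t\in I$ for which the fractional part of $N(x)t$ lies in
\[\Big[\sum_{j<i}\rho_j(x),\ \sum_{j\leq i}\rho_j(x)\Big).\]
These sets partition $I$ and vary continuously in measure with $x$. Hence $M_x\varphi:=\sum_i1_{E_i(x)}\varphi(y_i)$ has all the required properties, except perhaps~(\ref{eq:mean}). For any $\psi\in L^1(I)$ we have
\[\int_{\{t:\ Nt\ \mathrm{mod}\ 1\ \in J\}}\psi\ \longrightarrow\ \mathrm{length}(J)\int_I\psi\quad\hbox{as the real number }N\to\infty,\]
uniformly over intervals $J\subseteq[0,1)$. This is clear for step functions and follows in general by density. On a suitable neighbourhood of any point of $X$, condition~(\ref{eq:mean}) involves only finitely many functions $\psi(t)=|\varphi(y_i)(t)|$. On that neighbourhood we therefore have
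\[|M_x\varphi|\leq\sum_i\rho_i(x)|\varphi(y_i)|+\eta\]
as soon as $N(x)$ is at least some constant. Combining these constants by another partition of unity gives a suitable $N$.

\emph{Step 3: an approximate primitive.}\quad Let
\[b'(x_1,\ldots,x_q):=M_{x_1}\big(c(\cdot,\bar x_1,\ldots,\bar x_q)\big).\]
When all the $x_j$ tend to a point $x$, the points $\bar x_j$ eventually lie in the finite set $Y(x)$. So replacing $M_{x_1}$ by $M_x$ causes an error that tends to $0$. This gives $\dn{b'}\leq2\delta$, and also
\[\partial b'(x_0,\ldots,x_q)=\bar c(x_0,\ldots,x_q)-M_x\big(\partial c(\cdot,\bar x_0,\ldots,\bar x_q)\big)+o(1).\]
Thus $\dn{\bar c-\partial b'}\leq2\eta$. By~(\ref{eq:prism}), $b:=b'-hc$ satisfies~(\ref{eq:approx}).

\emph{Step 4: iteration.}\quad Starting from $c_0:=c$, use~(\ref{eq:approx}) repeatedly to obtain $c_{k+1}=c_k-\partial b_k$ with
\[\dn{c_k}<2^{-k}\delta\quad\hbox{and}\quad\dn{b_k}\leq(q+2)2^{-k}\delta.\]
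Replace $b_k$ by $0$ wherever $|b_k|>(q+3)2^{-k}\delta$. This does not change it near the diagonal. Now $\sum_kb_k$ converges uniformly, and its sum $b$ satisfies $\partial b\equiv c$ and $\dn{b}\leq2(q+3)\delta$. \qed

\begin{prop}\label{prop:ellr}
If $Y$ is a patchable $r$-Banach space, then $\ell^r(Y)$ is patchable.
\end{prop}

\pf The $r$-Banach space $Y':=L^r(I,Y)/Y$ is patchable by Propositions~\ref{prop:examples} and~\ref{prop:three}(b). By Proposition~\ref{prop:three}(a), the quotient map has a local cross-section $s$ with $s(0)=0$. For small $\rho>0$, the formula
\[s'(y):=\rho^{-1}\|y\|\,s(\rho y/\|y\|),\qquad s'(0):=0,\]
defines a continuous global cross-section with $\|s'(y)\|\leq\mathrm{const}\cdot\|y\|$. Convergent sequences in $\ell^r(Y')$ have uniformly small tails. So applying $s'$ in each coordinate gives a continuous cross-section for
\[\ell^r(Y)\into\ell^r(L^r(I,Y))\onto\ell^r(Y').\]
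The middle term is $L^r(I,\ell^r(Y))$, which is patchable. Proposition~\ref{prop:three}(d) now shows that $\ell^r(Y)$ has $(\rmP_q)$, by induction on $q$ for all $Y$ simultaneously. \qed

\section{Crossed homomorphisms with no continuous lift}\label{sec:lift}

In this section $G$ is infinite-dimensional and $0<r<1$. Fix a compatible metric $\rho$ on $G$ and a compact identity neighbourhood $D$, so that $\dim D=\infty$. Let $V:=L^1(G)$, with the action by left translation. Convolution is given by
\[u\ast v=\int_Gu(x)\,(xv)\,dx,\]
and it satisfies $(gu)\ast v=g(u\ast v)$ and $\|u\ast v\|\leq\|u\|\|v\|$.

On $V^N$ and on $P:=\ell^r(V)$ we use the gauge $|v|=\sum_j\|v_j\|^r$. Translation and left convolution act on these spaces coordinatewise. Call a closed linear subspace \textbf{stable} if it is preserved by both, and call a continuous linear map a \textbf{$V$-map} if it commutes with both. Kernels of $V$-maps are stable.

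The next proposition takes the place of Lemma~\ref{lem:torus}. Testing against a word metric replaces the rational linear algebra used there.

\begin{prop}\label{prop:block}
Let $M\geq1$, and let $K\supseteq D$ be compact and symmetric. There are $N\geq1$, a $V$-map $\pi:V^N\to V$ and an element $w\in V$ such that:
\begin{enumerate}
\item[(a)] some Borel map $\sigma:G\to V^N$ satisfies $\pi\sigma(g)=gw-w$ for all $g\in G$, and $|\sigma(g)|\leq2$ for all $g\in K$;
\item[(b)] no continuous map $\tau:D\to V^N$ satisfies both $\pi\tau(g)=gw-w$ and $|\tau(g)|\leq M$ for all $g\in D$.
\end{enumerate}
\end{prop}

\pf \emph{Step 1: construction.}\quad Put $R:=M^{1/r}$ and $\gamma:=1/(4R)$. Define $\theta>0$ by $M\theta^{1-r}=1/4$, and fix integers $m\geq M\theta^{-r}$ and $n\geq20R$. Take $\eps$ from $(\dagger)$ for the space $D$ and the integer $(2m+1)^n$. By compactness there is a compact symmetric identity neighbourhood $U$ such that
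\begin{equation}\label{eq:words}
\rho(s_1u_1\cdots s_nu_n,\ s_1\cdots s_n)<\eps/2\quad\hbox{for all }s_i\in K,\ u_i\in U.
\end{equation}
Let $w$ be the uniform probability density on $U$. Since $g\mapsto gw$ is continuous, there are a finite set $S\subseteq K$ and a Borel map $g\mapsto s(g)$ from $G$ to $S$ such that
\[\|gw-s(g)w\|<\gamma/2\quad\hbox{for }g\in K.\]
Index the coordinates of $V^N$ by $\{0\}\sqcup S$, and define
\[\pi(v):=\gamma v_0+\sum_{s\in S}v_s\ast(sw-w).\]

\emph{Step 2: proof of (a).}\quad From an approximate identity, choose a probability density $u$ with
\[\|u\ast(sw-w)-(sw-w)\|<\gamma/2\quad\hbox{for all }s\in S.\]
Let $\sigma(g)$ have entry $u$ in coordinate $s(g)$, entry
\[\gamma^{-1}\big(gw-w-u\ast(s(g)w-w)\big)\]
in coordinate $0$, and zeros elsewhere. Then $\pi\sigma(g)=gw-w$. For $g\in K$ both entries have norm at most $1$.

\emph{Step 3: a bounded lift locates $g$.}\quad Suppose that $\pi v=gw-w$ and $|v|\leq M$. Let $T(v):=\{s\in S:\ \|v_s\|>\theta\}$. Since $r<1$, we have
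\begin{equation}\label{eq:sparse}
\#T(v)\leq m,\qquad\sum_j\|v_j\|\leq R,\qquad\sum_{s\in S\setminus T(v)}\|v_s\|\leq M\theta^{1-r}=\frac14.
\end{equation}
Put $Z:=T(v)\cup T(v)^{-1}\cup U$. We claim that $g$ is a product of $n$ elements of $Z$.

Let $\ell(x)\in\{0,1,\ldots,\infty\}$ be the word length of $x$ with respect to $Z$, and let $\varphi:=\min(1,\ell/n)$. Since $Z$ is compact and symmetric, $\varphi$ is Borel and
\[|\varphi(xz)-\varphi(x)|\leq1/n\quad\hbox{for all }x\in G,\ z\in Z.\]
Therefore $\langle\varphi,xw\rangle=\int_U\varphi(xy)w(y)\,dy$ lies in $[0,1]$ and is within $1/n$ of $\varphi(x)$. It follows that $|\langle\varphi,x(sw-w)\rangle|$ is always at most $1$, and is at most $3/n$ if $s\in T(v)$. Integrating against $v_s(x)$ and using~(\ref{eq:sparse}), we obtain
\[\varphi(g)-\frac2n\ \leq\ \langle\varphi,gw-w\rangle\ =\ \langle\varphi,\pi v\rangle\ \leq\ \gamma R+\frac{3R}{n}+\frac14.\]
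Hence $\varphi(g)\leq\frac12+5R/n\leq\frac34$, and so $\ell(g)<n$. Since $e\in Z$, this proves the claim. By~(\ref{eq:words}), $g$ is at distance less than $\eps/2$ from a product of $n$ elements of
\[T^+(v):=T(v)\cup T(v)^{-1}\cup\{e\}.\]

\emph{Step 4: proof of (b).}\quad Suppose that $\tau$ exists. For each tuple $(s_1,\ldots,s_n)$ of elements of $S\cup S^{-1}\cup\{e\}$, consider the set
\[\big\{g\in D:\ s_1,\ldots,s_n\in T^+(\tau(g))\ \hbox{ and }\ \rho(g,s_1\cdots s_n)<\eps/2\big\}.\]
These sets are open in $D$ because $\tau$ is continuous, and they cover $D$ by Step 3. Their diameters are at most $\eps$. By~(\ref{eq:sparse}), each point lies in at most $(2m+1)^n$ of them. This contradicts the choice of $\eps$. \qed

\begin{prop}\label{prop:two}
There is a stable subspace $A_2\subseteq P$ for which $\kappa^2$ is not surjective.
\end{prop}

\pf Let $D\subseteq K_1\subseteq K_2\subseteq\cdots$ be compact symmetric sets with union $G$. Apply Proposition~\ref{prop:block} with $K=K_k$ and $M=4^k$ to obtain $N_k$, $\pi_k$, $w_k$ and $\sigma_k$. After multiplying each block of coordinates by a scalar, we may identify $P$ with
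\[\Big\{(v^k)_k\in\prod_kV^{N_k}:\ \sum_k2^{-k}|v^k|<\infty\Big\}.\]
Let $A_2$ be the stable subspace on which $\pi_kv^k=0$ for all $k$.

For each $g$ we have $|\sigma_k(g)|\leq2$ for all large $k$. So $\sigma:=(\sigma_k)_k$ takes values in $P$, and it is Borel, being the pointwise limit of its truncations. Each $\pi_k\sigma_k$ is a crossed homomorphism, so $d\sigma$ is a Borel $2$-cocycle with values in $A_2$.

Suppose that its class lies in the image of $\kappa^2$. By Lemma~\ref{lem:cts} there is a Borel $\alpha:G\to A_2$ such that $\tau:=\sigma-\alpha$ has a continuous coboundary. By Lemma~\ref{lem:auto}, $\tau$ is continuous, so $|\tau|\leq C$ on $D$ for some constant $C$. Its $k^{\rm th}$ block satisfies $\pi_k\tau_k(g)=gw_k-w_k$, and $|\tau_k|\leq2^kC$ on $D$. Once $2^k\geq C$, this contradicts Proposition~\ref{prop:block}(b). \qed

To reach higher degrees we will resolve $A_2$ by copies of $P$.

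\begin{lem}\label{lem:cover}
Every stable subspace $A\subseteq P$ is the image of a $V$-map $P\to P$.
\end{lem}

\pf Let $(a_j)_j$ be dense in the unit ball of $A$, and put $\pi(v):=\sum_jv_j\ast a_j$. Since $|v_j\ast a_j|\leq\|v_j\|^r$, this is a $V$-map with values in $A$. As $u$ runs through a sequential approximate identity of probability densities, $u\ast a_j\to a_j$ by dominated convergence. So the image of the unit ball of $P$ is dense in the unit ball of $A$. Given $a$ in the latter, successive approximation gives $v^k$ in the unit ball of $P$ with $a=\sum_{k\geq0}2^{-k}\pi(v^k)$. The series $\sum_k2^{-k}v^k$ converges in $P$, so $a\in\pi(P)$. \qed

\section{Comparison of cohomology theories}\label{sec:comp}

\subsection*{Agreement}

\pf[ of Theorem B] The examples, the closure properties and local contractibility were established in Section~\ref{sec:patch}.

Let $A$ be a patchable module, and embed it as the constants in $F:=\C(G,LA)$. As a topological group, $F$ is $L^0(G\times I,A)$. This is isomorphic to $LA$, because $G\times I$ is a non-atomic standard measure space. So $F$ is patchable. By Proposition~\ref{prop:three}, $F/A$ is patchable too, and the sequence $A\into F\onto F/A$ is distinguished.

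For $p\geq1$, the inclusion $A\into F$ induces zero on $\rmH^p_\m$, because $LA\into\C(G,LA)$ does. It induces zero on $\rmH^p_\Seg$, because it factors through the soft module $\C_\cts(G,LA)$. Hence in both theories we have an exact sequence
\begin{equation}\label{eq:shift}
\rmH^{p-1}(G,F)\to\rmH^{p-1}(G,F/A)\stackrel{\Delta}{\to}\rmH^p(G,A)\to0.
\end{equation}
If $\kappa^{p-1}$ is an isomorphism for all patchable modules, then~(\ref{eq:shift}) shows that $\kappa^p$ is too. Since $\kappa^0$ is the identity, the result follows by induction. \qed

\begin{cor}\label{cor:unique}
Let $\lambda^p:\rmH^p_\Seg\to\rmH^p_\m$ be natural homomorphisms on locally contractible Polish $G$-modules. Suppose that $\lambda^0$ is the identity and that $\lambda$ commutes with the switchbacks of distinguished sequences. Then $\lambda=\kappa$.
\end{cor}

\pf For patchable modules this follows by induction from the surjectivity of $\Delta$ in~(\ref{eq:shift}). For general $A$, naturality under $\iota:A\into LA$ gives $\iota_\ast\lambda=\lambda\iota_\ast=\kappa\iota_\ast=\iota_\ast\kappa$. Now apply Lemma~\ref{lem:fubini}. \qed

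\subsection*{Disagreement}

The next lemma turns one failure of surjectivity into failures of both kinds in the next degree. The given sequence need not be distinguished, so it need not have a long exact sequence in Segal's theory.

\begin{lem}\label{lem:up}
Let $A'\into B\stackrel{\pi}{\onto}A$ be an exact sequence of $r$-Banach spaces with isometric linear $G$-actions, where $B$ is patchable. Suppose that $\kappa^p$ is not surjective for $A$. Then
\begin{enumerate}
\item[(a)] $\kappa^{p+1}$ is not surjective for $A'$;
\item[(b)] $\kappa^{p+1}$ is not injective for the module
\[N:=\{f\in L^r(I,B):\ \pi\circ f\hbox{ is almost everywhere constant}\}.\]
\end{enumerate}
\end{lem}

\pf Fix $c\in\rmH^p_\m(G,A)$ outside the image of $\kappa$, and let $\Delta$ be the switchback of the given sequence in Moore's theory. We first note that
\begin{equation}\label{eq:avoid}
\Delta c\neq\Delta\kappa y\quad\hbox{for all }y\in\rmH^p_\Seg(G,A).
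\end{equation}
Otherwise $c-\kappa y$ would come from $\rmH^p_\m(G,B)$. By Theorem B it would then lie in the image of $\kappa$, and so would $c$.

(a) We use Lemma~\ref{lem:cts}. Suppose that $\Delta c$ is represented by a continuous cocycle $z$. Its class in $\rmH^{p+1}_\m(G,B)$ is zero. By Theorem B, $z=d\psi$ for some continuous $\psi:G^p\to B$. Then $\pi\psi$ is a continuous cocycle with values in $A$, and $\Delta[\pi\psi]=[z]=\Delta c$. This contradicts~(\ref{eq:avoid}).

(b) The subspace $N$ is closed and invariant. There is a commutative diagram with exact rows
\[\begin{array}{ccccc}
A'&\into&B&\onto&A\\
\downarrow\iota&&\downarrow\iota&&\|\\
L^r(I,A')&\stackrel{j}{\into}&N&\onto&A.
\end{array}\]
Since $L^r(I,A')$ is patchable, the lower row is distinguished. Let $\Delta_N$ denote its switchback in either theory. In Moore's theory, $\Delta_N=\iota_\ast\Delta$.

By Theorem B there is a class $z\in\rmH^{p+1}_\Seg(G,L^r(I,A'))$ with $\kappa z=\Delta_Nc$. Then
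\[\kappa j_\ast z=j_\ast\Delta_Nc=0.\]
If $j_\ast z=0$, then $z=\Delta_Ny$ for some $y\in\rmH^p_\Seg(G,A)$, and so $\iota_\ast\Delta\kappa y=\iota_\ast\Delta c$. By Lemma~\ref{lem:fubini}, this contradicts~(\ref{eq:avoid}). Thus $j_\ast z$ is a nonzero element of the kernel of $\kappa^{p+1}$. \qed

\pf[ of Theorem C] The module $P=\ell^r(V)$, where $V=L^1(G)$, is patchable by Propositions~\ref{prop:examples} and~\ref{prop:ellr}. Starting from the stable subspace $A_2$ of Proposition~\ref{prop:two}, use Lemma~\ref{lem:cover} recursively to obtain exact sequences
\[A_{p+1}\into P\onto A_p,\qquad p\geq2,\]
with each $A_p$ stable. By Lemma~\ref{lem:up}(a), $\kappa^p$ is not surjective for $A_p$. By Lemma~\ref{lem:up}(b), for each $p\geq3$ there is a closed invariant subspace $N_p\subseteq L^r(I,P)$ for which $\kappa^p$ is not injective.

Let $A$ be the $\ell^r$-sum of all the $A_p$ and $N_p$. Each summand is an equivariant linear retract of $A$, so by naturality all these failures occur for $A$. Regarding each $A_p$ as a space of constant functions, we see that $A$ is a closed invariant subspace of
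\[\ell^r(L^r(I,P))=L^r(\bbN\times I\times\bbN,V).\]
This space is isometrically and equivariantly isomorphic to $L^r(I,V)$.

Finally, $E:=\C_\cts(G,A)$ is a soft F-module, so $\rmH^2_\Seg(G,E)=0$. The sequence $A\into E\onto E/A$ is distinguished. If $\rmH^2_\m(G,E)$ vanished, then the switchback $\rmH^1_\m(G,E/A)\to\rmH^2_\m(G,A)$ would be onto. Since $\kappa^1$ is bijective, $\kappa^2$ would then be onto for $A$, which is false. \qed

\pf[ of Theorem A] If (i) holds, then the isomorphisms of Theorem~\ref{thm:wigner} are the maps $\kappa^p$, by Corollary~\ref{cor:unique}. This gives (ii), which clearly implies (iii). If (i) fails, then the locally contractible Polish module $\C_\cts(G,A)$ of Theorem C violates (iii). \qed

\end{document}
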